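# Calorons of arbitrary charge in closed form

Claude

*Autonomous unpublished manuscript*

## Abstract

The linear problem of the ADHM-Nahm construction is solved for SU($n$) calorons with non-trivial holonomy, for all $n$ and all topological charges $k$. On an open dense subset of the moduli space, the gauge field and the action density follow by finite linear algebra from one abelian integral on each spectral curve. For SU(2) the action density is determined by a sum of $\binom{4k}{2k}$ explicit terms. At charge 2 we also solve the matching conditions, which gives the 16-parameter family of SU(2) calorons in terms of elliptic integrals. Finally we prove, for every $n$ and $k$, that the abelian far field is the Coulomb field of the fermion zero-mode densities, up to exponentially small terms.

## 1 Introduction

A caloron is a self-dual Yang-Mills field of finite action on $\mathbb R^3\times S^1$. The first examples had trivial Polyakov loop at spatial infinity [1]. When this holonomy is non-trivial, an SU($n$) caloron of charge 1 is made of $n$ monopoles [2,3]. Kraan and van Baal expressed its action density through a product of $n$ explicit $2\times2$ matrices, one for each constituent [2].

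Much less is explicit at higher charge. Nahm's construction [4] reduces the problem to a Green's function on a dual circle [5,6]. Bruckmann and van Baal computed this function for axially symmetric configurations [5]. Bruckmann, Nógrádi and van Baal [7] reduced it in general to quadratures that involve the Nahm matrices. They evaluated these for charge 2 and obtained two special families of SU(2) calorons, called rectangular and crossed. Nakamula and Sakaguchi [8] studied further classes of charge 2 Nahm data. They count sixteen parameters in one class, but these remain subject to matching equations. The fields of a ten-parameter family were computed numerically in Ref. [9].

Twistor theory shows that a generic caloron is determined by $n$ spectral curves, a splitting of their intersections, and certain isomorphisms of line bundles. This is due to Garland and Murray [10] and to Charbonneau and Hurtubise [11], in parallel with the work of Hurtubise and Murray on monopoles [12]. It gives the twistor bundle, from which the fields still have to be extracted. For SU(2) monopoles that step has been made with the Atiyah-Ward ansatz [13], and with theta functions by Braden and Enolski [14].

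Here we make it for calorons of arbitrary rank and charge. The action density is

$$
\mathcal S=-\tfrac12\partial_\mu^2\partial_\nu^2\log\bigl|\det(1-M_n\cdots M_1)\bigr|,\qquad M_m=\mathsf V_m^{-1}\,\mathrm{diag}(G_{m,a})\,\mathsf V_m .\tag{1}
$$

The index $a$ labels the $2k$ oriented spectral lines of type $m$ through $\vec x$, and $\mathsf V_m$ is the Vandermonde matrix of their directions. Each $G_{m,a}$ is the exponential of an abelian integral. The same matrices give the gauge field, and no differential equation remains to be solved.

The method is to turn solutions of the dual Weyl equation into $n$-tuples of polynomials, for which the impurities on the dual circle disappear. The resulting conditions are those that the exact sequence of Refs. [10–12] imposes on a twistor line, but we derive them directly. Tuples of polynomials have been used in a similar way for Dirac multi-monopoles [15].

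Ref. [7] also found that the abelian charge distribution of an SU(2) caloron agrees with a difference of zero-mode densities. This was argued from superposition and checked on the known solutions. For SU(2) monopoles, Harland and Nógrádi [16] proved agreement to all orders in $1/|\vec x|$, using Hurtubise's formula for the Higgs field [17]. We prove it for all SU($n$) calorons, with an exponentially small error.

Sect. 2 fixes notation and recalls the known results that we use. Sect. 3 derives Eq. (1), the Green's function and the gauge field. Sect. 4 gives the general SU(2) solution of charge 2. Sect. 5 treats the far field, with the estimates in an Appendix. Sect. 6 discusses what remains open.

## 2 Outline of the construction

Let $\beta$ be the period of $t=x_0$. On a circle of length $2\pi/\beta$ mark points $s_1<\dots<s_n<s_{n+1}=s_1+2\pi/\beta$, with $n\ge2$ and $\sum_{m=1}^n s_m=0$. Put $\nu_m=s_{m+1}-s_m$, and read $m$ modulo $n$. The holonomy will have eigenvalues $e^{i\beta s_m}$.

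Nahm data consist of a U($k$) connection on the circle, three Hermitian $k\times k$ matrices $\vec T(s)$, and a pair of row vectors $w_m=(w_m^1,w_m^2)$ at each $s_m$. We view $w_m$ as a map $\mathbb C^2\otimes\mathbb C^k\to\mathbb C$. A prime denotes the covariant derivative, and on each interval we use a parallel frame. The data satisfy

$$
\vec T\,'=i\,\vec T\times\vec T+\sum_m\vec\rho_m\,\delta(s-s_m),\qquad w_m^\dagger w_m=S_m+\vec\tau\cdot\vec\rho_m .\tag{2}
$$

These are the conventions of Ref. [7], with $s=2\pi z$ and with the signs of $x_\mu$ and $\vec T$ reversed.

Put $\vec R=\vec x-\vec T$ and $\dot\psi=\psi'+it\psi$. The ADHM operator is $\Delta\psi=(\dot\psi-\vec\tau\cdot\vec R\,\psi,\ w_1\psi(s_1),\dots,w_n\psi(s_n))$. By Eq. (2),

$$
\Delta^\dagger\Delta=1_2\otimes H,\qquad H=-\Bigl(\frac d{ds}+it\Bigr)^2+\vec R^{\,2}+\sum_mS_m\delta(s-s_m).\tag{3}
$$

We assume that the data are irreducible, meaning $H>0$ for all $x$. Then $E_x=\ker\Delta^\dagger$ has dimension $n$. Its elements $V=(\chi,\lambda_1,\dots,\lambda_n)$ solve

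$$
\dot\chi+\vec\tau\cdot\vec R\,\chi=\sum_mw_m^\dagger\lambda_m\,\delta(s-s_m),\tag{4}
$$

and $\|V\|^2=\int|\chi|^2ds+\sum|\lambda_m|^2$. The connection $\nabla_\mu$ is $\partial_\mu$ followed by orthogonal projection onto $E_x$. Multiplication by $e^{i\beta s}$ identifies the fibre at $t+\beta$ with the fibre at $t$.

The result is a caloron of charge $k$ without net magnetic charge [2,4,18]. Throughout, "caloron" means a field of this form. For SU(2), the proof that all such calorons arise in this way is completed in Ref. [11].

### 2.1 The Green's function

Let $f(s,s')$ be the kernel of $H^{-1}$. Let $\mathcal F$ be the $2k\times2k$ monodromy of the equation $Hf=0$ around the circle. Since $H>0$, the matrix $1-\mathcal F$ is invertible. The action density $\mathcal S=-\frac12\mathrm{tr}F_{\mu\nu}^2$ and the total density $\varrho_s$ of the $k$ fermion zero-modes with boundary phase $\beta s$ are [5,7]

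$$
\mathcal S=-\tfrac12\partial_\mu^2\partial_\nu^2\log|\det(1-\mathcal F)|,\qquad \varrho_s=-\frac1{2\pi\beta}\,\partial_\mu^2\,\mathrm{Tr}f(s,s).\tag{5}
$$

### 2.2 Spectral curves

For a vector $\vec v$ write $v_\pm=v_1\pm iv_2$ and $v(\zeta)=v_+-2\zeta v_3-\zeta^2v_-$. Define

$$
Y=R(\zeta),\quad B=R_3+\zeta R_-,\quad \omega=x_3+\zeta x_--it,\quad w_m(\zeta)=w_m^1+\zeta w_m^2,\quad u_m(\zeta)=w_m^{2\dagger}-\zeta w_m^{1\dagger}.\tag{6}
$$

From now on $w_m$ and $u_m$ in products with $k\times k$ matrices stand for these polynomials. Eq. (2) is equivalent to

$$
Y'=[B,Y]\quad(s\ne s_m),\qquad Y(s_m+)=Y(s_m-)-u_mw_m .\tag{7}
$$

So $\mathcal P_m(\eta,\zeta)=\det(\eta-T(\zeta))$ is constant on $(s_m,s_{m+1})$. Its zero set in $T\mathbb P^1$ is the spectral curve $\mathcal C_m$. We write $P_m(\zeta)=\mathcal P_m(x(\zeta),\zeta)=\det Y$.

The jump of $Y$ has rank at most one. Hence $w_m\,\mathrm{adj}\,Y$ has the same value on both sides of $s_m$, and

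$$
P_{m-1}-P_m=w_m\,(\mathrm{adj}\,Y)\,u_m .\tag{8}
$$

This remains true when $x(\zeta)$ is replaced by an arbitrary $\eta$. With $\zeta^*=-1/\bar\zeta$ we also have

$$
Y(\zeta^*)^\dagger=-Y/\zeta^2,\qquad B(\zeta^*)^\dagger=-B-Y/\zeta,\qquad w_m(\zeta^*)^\dagger=-u_m/\zeta .\tag{9}
$$

In particular each curve is invariant under $\sigma(\eta,\zeta)=(-\bar\eta/\bar\zeta^2,\zeta^*)$.

Call a caloron *generic* if its curves have no multiple components and adjacent curves have no common component. This open condition holds whenever the $nk$ eigenvalues of $T_+$ on the $n$ intervals are distinct. The moduli space of Nahm data is an irreducible variety, and these eigenvalues define a dominant map from it to $(\mathrm{Sym}^k\mathbb C)^n$ [19]. Generic calorons are therefore dense.

For a generic caloron, call $\vec x$ *regular* if each $P_m$ has $2k$ simple roots $\zeta_a$, none of which is a root of $P_{m\pm1}$. By Bertini's theorem this excludes only a proper real algebraic subset of $\mathbb R^3$. At a regular point $R_-$ is invertible and $Y(\zeta_a)$ has a one-dimensional kernel. Formulas derived at regular points determine the fields everywhere by continuity.

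## 3 Exact results

Let $V$ be any local solution of Eq. (4), and put $h=\chi_2-\zeta\chi_1$. Contracting Eq. (4) with $(-\zeta,1)$ gives

$$
\dot h-Bh+Y\chi_1=\sum_mu_m\lambda_m\,\delta(s-s_m).\tag{10}
$$

To each impurity we attach the scalar polynomial

$$
p_m(\zeta)=\bigl[w_m(\mathrm{adj}\,Y)\,h+(\det Y)\,\lambda_m\bigr]_{s=s_m},\tag{11}
$$

of degree at most $2k$. *It has the same value on both sides of $s_m$.* Indeed, the jump of $h$ changes the first term by $w_m(\mathrm{adj}\,Y)u_m\lambda_m$. By Eq. (8), the second term changes by the opposite amount.

Between impurities $(\mathrm{adj}\,Y)'=[B,\mathrm{adj}\,Y]$. So $\phi=(\mathrm{adj}\,Y)h$ obeys $\dot\phi=B\phi-(\det Y)\chi_1$. At a root $\zeta_a$ of $P_m$ this gives

$$
\dot\phi=B\phi,\qquad Y\phi=0,\tag{12}
$$

which are the equations of Nahm's ansatz [4,7].

Suppose that the caloron is generic and $\vec x$ is regular. Then Eq. (12) has a one-dimensional space of solutions. Since $P_{m\pm1}(\zeta_a)\ne0$, Eq. (8) shows that neither $w_m$ nor $w_{m+1}$ annihilates it. Let $\phi_a$ be the solution with $w_m(\zeta_a)\phi_a(s_m)=1$, and put $G_{m,a}=w_{m+1}(\zeta_a)\phi_a(s_{m+1})\ne0$. Then $(\mathrm{adj}\,Y)h=p_m(\zeta_a)\phi_a$ throughout the interval. Evaluating at $s_{m+1}$, we obtain

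$$
p_{m+1}(\zeta_a)=G_{m,a}\,p_m(\zeta_a)\qquad\text{at each root }\zeta_a\text{ of }P_m .\tag{13}
$$

### 3.1 The multipliers

We now compute $G_{m,a}$ from the spectral curves. Since $B-it=\omega-T_3-\zeta T_-$,

$$
G_{m,a}=e^{\nu_m\omega(\zeta_a)}\,g_m\bigl(x(\zeta_a),\zeta_a\bigr),\qquad g_m(\eta,\zeta)=\frac{w_{m+1}(\zeta)\,v(s_{m+1})}{w_m(\zeta)\,v(s_m)}.\tag{14}
$$

Here $T(\zeta)v=\eta v$ and $v'=-(T_3+\zeta T_-)v$. The function $g_m$ lives on $\mathcal C_m$ and does not depend on $x$.

On the normalization of $\mathcal C_m$, the eigenvector can be chosen locally holomorphic and nowhere zero. Let $D_m^+$ be the zero divisor of $w_mv$ at the left end of the interval. Let $D_{m+1}^-$ be that of $w_{m+1}v$ at the right end. Over $\zeta=\infty$ we use $w/\zeta$ in place of $w$.

The transport of $v$ is holomorphic and invertible for finite $\zeta$. So $g_m$ is meromorphic there, with divisor $D^-_{m+1}-D^+_m$. Near $\zeta=\infty$ the eigenvalue equation gives

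$$
v'=(\eta/\zeta+T_3-T_+/\zeta)\,v .
$$

Hence $g_me^{-\nu_m\eta/\zeta}$ is meromorphic near $\zeta=\infty$, again with this divisor. It follows that

$$
g_m=\text{const}\cdot\exp\int\Omega_m,\tag{15}
$$

*where $\Omega_m$ is the unique meromorphic differential with the following two properties.*

1. *Its singular parts are those of $\nu_m\,d(\eta/\zeta)$ over $\zeta=\infty$, together with simple poles whose residues are given by $D^-_{m+1}-D^+_m$.*
2. *All its periods are imaginary.*

The differential $d\log g_m$ has both properties, because $g_m$ is single-valued. The difference of two such differentials is holomorphic with imaginary periods, and so vanishes. Thus $\Omega_m$ is found from any differential with the right poles by solving real linear equations for a holomorphic correction.

The divisors have a simple meaning. On a smooth curve $\mathrm{adj}(\eta-T(\zeta))=v\ell$, with a nowhere vanishing row vector $\ell$. By Eqs. (8) and (9), $\mathcal C_{m-1}$ then cuts out the divisor $D_m^++\sigma D_m^+$ on $\mathcal C_m$, so $D_m^+$ has degree $k^2$. If both curves are smooth and meet transversally, then $D_m^+=D_m^-$, since both are the zero set of $w_m\,\mathrm{adj}(\eta-T(\zeta))$. This set contains one point from each of the $k^2$ pairs $\{Q,\sigma Q\}$ in $\mathcal C_{m-1}\cap\mathcal C_m$.

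It remains to fix the constant in Eq. (15). Let $\zeta_{a^*}=\zeta_a^*$. By Eq. (9), the row vector $\ell=\phi_{a^*}^\dagger$ satisfies $\ell\,Y(\zeta_a)=0$ and $\ell'=-\ell(B-it)$. So $\mathrm{adj}\,Y(\zeta_a)$ is a constant multiple of $\phi_a\phi_{a^*}^\dagger$. Evaluating Eq. (8) at both ends of the interval and dividing gives

$$
G_{m,a}\,\overline{G_{m,a^*}}=-P_{m+1}(\zeta_a)/P_{m-1}(\zeta_a).\tag{16}
$$

For an irreducible curve this fixes the modulus of the constant. The $n$ remaining phases can be absorbed, in Eq. (13), into constant phases of the $p_m$ and a shift of $t$. For a reducible curve there is one constant on each component, and these constants are part of the spectral data.

### 3.2 Action and zero-mode densities

Let $(\mathsf V_m)_{aj}=\zeta_a^{\,j}$, for $0\le j<2k$. The matrix $M_m$ of Eq. (1) acts on the coefficients of polynomials of degree less than $2k$. It multiplies their values at the roots of $P_m$ by $G_{m,a}$.

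Let $f$ be a local solution of $Hf=0$. By Eq. (3), $V=\Delta(0,f)^T$ solves Eq. (4). It has

$$
h=\dot f+Bf,\qquad \lambda_m=w_m^2f(s_m).
$$

The coefficient of $\zeta^{2k}$ in $p_m$ is $w_m^2\,\mathrm{adj}(-R_-)R_-f+\det(-R_-)\,w_m^2f=0$. So $\deg p_m<2k$, and Eq. (13) reads $p_{m+1}=M_mp_m$.

The map $(f,\dot f)\mapsto p_m$ is injective. If $p_m=0$, then $(\mathrm{adj}\,Y)h$ vanishes at every root, so $Y^{-1}h$ has no poles. It also tends to zero as $\zeta\to\infty$. Thus $h=0$, which forces $R_-f=0$ and then $f=\dot f=0$. Both spaces have dimension $2k$, so the map is an isomorphism. We conclude that

$$
\mathcal F\ \text{ is conjugate to }\ M_n\cdots M_1 .\tag{17}
$$

Together with Eq. (5), *this proves Eq. (1) for every generic SU($n$) caloron of any charge.* The other calorons are obtained as limits, since $\mathcal F$ depends continuously on the Nahm data.

For SU(2) the determinant can be expanded completely. Let $Z_1$ and $Z_2$ label the roots of $P_1$ and $P_2$. Put $\gamma_a=G_{1,a}$ on $Z_1$ and $\gamma_a=1/G_{2,a}$ on $Z_2$. Then

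$$
\det(1-M_2M_1)=\prod_{b\in Z_2}G_{2,b}\prod_{a\in Z_1,\,b\in Z_2}(\zeta_a-\zeta_b)\ \sum_{\substack{I\subset Z_1\cup Z_2\\|I|=2k}}\ \frac{\prod_{a\in I}\gamma_a}{\prod_{a\in I,\,b\notin I}(\zeta_a-\zeta_b)} .\tag{18}
$$

To see this, consider the $4k\times4k$ matrix with rows $(\zeta_a^j\,|\,\gamma_a\zeta_a^j)$, $0\le j<2k$. Its determinant is $\det\mathsf V_1\det\mathsf V_2\det(M_2^{-1}-M_1)$. Laplace expansion in the last $2k$ columns shows that it also equals the sum over $I$ times the Vandermonde determinant of all $4k$ roots. Comparing the two expressions gives Eq. (18).

As a check take $k=1$, with the constituents on the 3-axis a distance $d$ apart and at distances $r_1,r_2$ from $\vec x$. Then $w_1(\zeta)=\sqrt{2d}$ and $w_2(\zeta)=\sqrt{2d}\,\zeta$. The multipliers are $G_1=\zeta e^{\nu_1(\pm r_1-it)}$ and $G_2=\zeta^{-1}e^{\nu_2(\pm r_2-it)}$. The six terms of Eq. (18) add up to $-2e^{-2\pi it/\beta}$ times

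$$
\sum_{\epsilon_1,\epsilon_2=\pm}\frac{(\epsilon_1r_1+\epsilon_2r_2+d)^2}{8\epsilon_1\epsilon_2r_1r_2}\,e^{\epsilon_1\nu_1r_1+\epsilon_2\nu_2r_2}-\cos\frac{2\pi t}\beta ,\tag{19}
$$

which is the function found by Kraan and van Baal [2].

The Green's function follows in the same way. Put $N_m=M_{m+n-1}\cdots M_m$ and $\mathsf N=\mathsf V_mN_m\mathsf V_m^{-1}$, and define $\ell_a$ by $\mathrm{adj}\,Y(\zeta_a)=\phi_a\ell_a$. Take $s\in(s_m,s_{m+1})$ and $f=f(\cdot\,,s)e$ with $e\in\mathbb C^k$.

The numbers $c_a=\ell_ah(\zeta_a)$ take constant values $c_a^<$ to the left of $s$ and $c_a^>$ to the right. The source gives $c_a^>=c_a^<-\ell_a(s)e$. Going once around the circle gives $c^<=\mathsf Nc^>$. Finally $Y^{-1}h\sim-f/\zeta$ at infinity, so $f$ is minus the sum of the residues of $Y^{-1}h$. Hence

$$
f(s,s)=-\sum_{a,b}\frac{\bigl[(1-\mathsf N^{-1})^{-1}\bigr]_{ab}}{\partial_\zeta P_m(\zeta_a)}\ \phi_a(s)\,\ell_b(s).\tag{20}
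$$

Eq. (5) now gives the zero-mode density. Unlike $\mathcal S$, it involves the vectors $\phi_a$ and $\ell_b$ inside the interval. These are Baker-Akhiezer vectors, known by quadratures [7] or, for smooth curves, through theta functions [14].

### 3.3 The gauge field

We first prove two identities that hold for every caloron, generic or not. For a polynomial of degree at most $2k$, put $\tilde p(\zeta)=(-\zeta^2)^k\,\overline{p(\zeta^*)}$. *For $V\in E_x$, identically in $\zeta$,*

$$
\|V\|^2=\sum_{m=1}^n\frac{\tilde p_m(\zeta)\,p_m(\zeta)}{P_{m-1}(\zeta)\,P_m(\zeta)} .\tag{21}
$$

As in Panagopoulos's treatment of monopoles [20], we write $|\chi|^2$ as a total derivative. The row vector $\tilde h=\chi_1^\dagger+\zeta\chi_2^\dagger$ satisfies $\tilde h'=it\tilde h-\tilde hB-\chi_2^\dagger Y$ between impurities. With Eqs. (7) and (10), the function $W=\tilde hY^{-1}h$ therefore obeys

$$
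W'=-\chi_2^\dagger h-\tilde h\chi_1=-|\chi|^2 .
$$

So $\int|\chi|^2ds$ is the sum of the jumps of $W$.

At $s_m$, the jumps of $h$ and $\tilde h$ are $u_m\lambda_m$ and $\bar\lambda_mw_m$. Evaluate $\kappa=w_mY^{-1}u_m$, $\alpha=w_mY^{-1}h$ and $\tilde\alpha=\tilde hY^{-1}u_m$ at $s_m-$. The jump of $Y^{-1}$ is $Y^{-1}u_mw_mY^{-1}/(1-\kappa)$. Multiplying out gives

$$
W(s_m+)-W(s_m-)+|\lambda_m|^2=\frac{(\tilde\alpha+\bar\lambda_m)(\alpha+\lambda_m)}{1-\kappa}.
$$

Here $1-\kappa=P_m/P_{m-1}$ and $\alpha+\lambda_m=p_m/P_{m-1}$. By Eq. (9), $\tilde\alpha+\bar\lambda_m=\tilde p_m/P_{m-1}$. Summing over $m$ proves Eq. (21).

The second identity is a form of Ward's linear system [21]. The vector fields

$$
\mathcal L_1=\partial_3-i\partial_0+\zeta(\partial_1-i\partial_2),\qquad \mathcal L_2=\partial_1+i\partial_2-\zeta(\partial_3+i\partial_0)\tag{22}
$$

annihilate $x(\zeta)$ and $\omega$. *For any local section $V$ of $E$,*

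$$
p_m\bigl[\nabla_{\mathcal L_j}V\bigr](\zeta)=\mathcal L_j\,p_m[V](\zeta).\tag{23}
$$

To prove this, write $\mathcal L_jV-\nabla_{\mathcal L_j}V=\Delta\psi$, which is possible because the left side is orthogonal to $E_x$. Eq. (10) depends on $x$ only through $x(\zeta)$ and $\omega$. So it holds for $\mathcal L_jV$, and hence for $\Delta\psi$. By Eq. (3) this says $H(\psi_2-\zeta\psi_1)=0$, so $\psi_2=\zeta\psi_1$.

For such $\psi$, the vector $\Delta\psi$ has $h=-Y\psi_1$ and $\lambda_m=w_m(\zeta)\psi_1(s_m)$. The expression (11) therefore vanishes on $\Delta\psi$. Since $\mathcal L_j$ annihilates the coefficients in Eq. (11), we obtain Eq. (23).

Now return to a generic caloron and a regular point. By Eq. (21), the map $V\mapsto(p_1,\dots,p_n)$ is injective. A periodic solution of Eq. (13) is determined by its $n$ coefficients of $\zeta^{2k}$, because $1-M_n\cdots M_1$ is invertible. Since $\dim E_x=n$, *the fibre $E_x$ is exactly the space of $n$-tuples of polynomials of degree at most $2k$ that satisfy Eq. (13).*

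Let $\hat P_m$ be the monic multiple of $P_m$. A basis of $E_x$ is given by the columns of the matrix $\Psi_{mj}=\delta_{mj}\hat P_j+q_{mj}$, where

$$
q_{jj}=(1-N_j)^{-1}(\hat P_{j-1}-\hat P_j),\qquad q_{m+1,j}=M_mq_{mj}\quad(j\le m\le j+n-2).\tag{24}
$$

Eq. (13) is verified by reducing modulo $P_m$. By Eq. (23), the gauge potential in this basis satisfies $A(\mathcal L_j)=\Psi^{-1}\mathcal L_j\Psi$. Write $\Psi=\zeta^{2k}(1+K/\zeta+\dots)$ and expand at $\zeta=\infty$. This gives

$$
A_1-iA_2=A_3+iA_0=0,\qquad A_3-iA_0=(\partial_1-i\partial_2)K,\qquad A_1+iA_2=-(\partial_3+i\partial_0)K.\tag{25}
$$

The Gram matrix of the basis follows from Eq. (21) by polarization. Orthonormalizing with it brings $A_\mu$ to a unitary gauge.

## 4 Analytic expressions for charge 2

For $n=k=2$ the matching conditions can be solved as well. The idea is to choose the data at one impurity freely and to let them determine the lengths of the two intervals.

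Write $T_j=a_j+X_{jb}\tau_b$, where $X$ is a real $3\times3$ matrix. Between impurities $\vec a$ is constant and $X'=-2\,\mathrm{cof}\,X$. Put $X=O_1\,\mathrm{diag}(f_1,f_2,f_3)\,O_2$ with $O_1,O_2\in\mathrm{SO}(3)$. Then the $O_i$ can be kept constant, $f_1'=-2f_2f_3$ and cyclically, and each $f_j^2$ has derivative $-4f_1f_2f_3$.

Call $X$ *admissible* if $\det X>0$ and its smallest singular value is simple, so that $0<f_3<f_1,f_2$. Starting from such an $X$, the function $f_3$ reaches zero after a distance $\nu(X)/2$, where

$$
\nu(X)=\frac12\int_0^{f_3^2}\frac{du}{\sqrt{(f_1^2-u)(f_2^2-u)(f_3^2-u)}} .\tag{26}
$$

About that point $f_3$ is odd and $f_1,f_2$ are even. After a distance $\nu(X)$, the matrix $X$ has therefore been multiplied on the right by a reflection. Transposing the $T_j$ also multiplies $X$ by a reflection. So the final triple is SU(2)-conjugate to the transpose of the initial one.

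*Choose any Hermitian triple $\vec T^-$ and any $w=(w^1,w^2)$, and put $\vec T^+=\vec T^-+\vec\rho(w)$. If $X^+$ and $-X^-$ are admissible, there is a caloron with $\vec T(s_1\pm)=\vec T^\pm$, $w_1=w$ and*

$$
\nu_1=\nu(X^+),\qquad \nu_2=\nu(-X^-),\qquad \beta=2\pi/(\nu_1+\nu_2).\tag{27}
$$

*Up to time translations, every SU(2) caloron of charge 2 arises in this way, unless the $T_j$ commute on one of the intervals.*

For existence, evolve $\vec T^+$ forwards over $\nu_1$ and $\vec T^-$ backwards over $\nu_2$. Glue the two ends using frames in which the final values are exactly $(\vec T^\pm)^t$. The jump at $s_2$ is then $-\vec\rho(w)^t$, which equals $\vec\rho(w_2)$ for $w_2=(\bar w^2,-\bar w^1)$. So Eq. (2) holds. A zero-mode of $H$ would be a common eigenvector of the $T_j$. None exists where $\det X\ne0$, so the data are irreducible.

For the converse, use the fact that SU(2) $=$ Sp(1) Nahm data can be taken to satisfy $\vec T(-s)=\vec T(s)^t$ [5,8]. Then $\det X$ is odd about the midpoint of each interval. Also $(\det X)'=-2|\mathrm{cof}\,X|^2$, which is negative when the $T_j$ do not commute. Hence $\det X^+>0$, and $\det X$ has its only zero at the midpoint.

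The integral (26) must therefore converge and equal $\nu_1$. Convergence requires the smallest singular value to be simple. The same argument applies to $-X^-$. The jump $\vec\rho$ determines $w_2$ up to a phase. Indeed, two choices would give $w^\dagger w-w'^\dagger w'=1_2\otimes(S-S')$, and the left side has at most one eigenvalue of each sign, so it vanishes. By Schur's lemma, the gluing is also unique up to phases. These phases amount to a shift of $t$ and a global gauge rotation, which completes the proof.

The pair $(\vec T^-,w)$ has 20 real parameters, of which U(2) removes 4. Two of the remaining 16 fix $\beta$ and the holonomy. The origin of time and the global U(1) rotation bring the number back to $16=4nk$.

The parameters are subject only to inequalities, and these can be met. For example, $w^1=(\sqrt{8f_3},0)$ and $w^2=0$ give $X^\pm=\mathrm{diag}(f_1,f_2,\pm f_3)$. This is the rectangular family of Ref. [7].

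We next give the multipliers. With $\xi=\eta-a(\zeta)$, the spectral curves are

$$
\xi^2=\sum_bX_b(\zeta)^2=e_4\zeta^4+e_3\zeta^3+\dots+e_0 ,
$$

where $\vec X_b$ are the columns of $X$. We use $(\vec a^+,X^+)$ for $\mathcal C_1$ and $(\vec a^-,X^-)$ for $\mathcal C_2$.

Let $v(\zeta)=i\tau_2\,w(\zeta)^t$, which spans the kernel of $w(\zeta)$. It is an eigenvector of $T^\pm(\zeta)$ exactly at the roots $\zeta_i$ of the quartic $w(\zeta)T^+(\zeta)v(\zeta)$. Let $\eta_i$ be the eigenvalues and $Q_i=(\eta_i,\zeta_i)$.

For generic parameters the curves are smooth and distinct, and the four roots are simple. We choose axes such that $e_4\neq0$ and $\zeta_i\ne0,\infty$. Then $D_1^\pm=\sum_iQ_i$, because these divisors have degree 4. Since $w_2(\zeta)=u_1(\zeta)^t$, we have $D_2^\pm=\sum_i\sigma Q_i$. The differentials are

$$
\Omega_m=\nu_m\Bigl(\frac{e_4\zeta^2+\frac12e_3\zeta}{\xi}-a_-\Bigr)d\zeta+(-1)^m\sum_{i=1}^4(\varpi_{Q_i}-\varpi_{\sigma Q_i})+c_m\frac{d\zeta}\xi,\qquad \varpi_Q=\frac{(\xi+\xi_Q)\,d\zeta}{2\xi\,(\zeta-\zeta_Q)} .\tag{28}
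$$

The first term has the singular part of $\nu_m\,d(\eta/\zeta)$ at both points over infinity. The form $\varpi_Q$ has residue 1 at $Q$, and its poles over infinity cancel in the differences. The complex number $c_m$ is fixed by the two linear conditions $\mathrm{Re}\oint\Omega_m=0$.

Eqs. (14)–(16), (27) and (28) express the 70 terms of Eq. (18), and the gauge field (25), through roots of quartics and elliptic integrals.

## 5 Higgs field asymptotics

In this section the caloron need not be generic. For large $r=|\vec x|$, the roots of $P_m$ form two clusters of $k$, near the two roots of $x(\zeta)$. Let $\Gamma$ surround the cluster on which $x_3+\zeta x_-\approx+r$, and put

$$
\mathcal V_m(\vec x)=-\frac1{2\pi i}\oint_\Gamma\partial_\eta\log\mathcal P_m\big|_{\eta=x(\zeta)}\,d\zeta=\frac k{2r}+O(r^{-2}).\tag{29}
$$

Up to sign and normalization, this is Hurtubise's tail function [16,17] for the curve $\mathcal C_m$. It is covariant under rotations. It is harmonic because $x(\zeta)$ is the scalar product of $\vec x$ with a null vector.

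In Appendix A we prove the following two statements, uniformly in $t$ and in the direction of $\vec x$. *For $s\in(s_m,s_{m+1})$ and any $\delta<\min(s-s_m,s_{m+1}-s)$,*

$$
\mathrm{Tr}f(s,s)=\mathcal V_m+O(e^{-\delta r}).\tag{30}
$$

*For any $\delta<\min_m\nu_m$, the eigenvalues of the Polyakov loop at $\vec x$ are*

$$
\exp i\beta\bigl(s_m+\mathcal V_m-\mathcal V_{m-1}\bigr)+O(e^{-\delta r}),\qquad m=1,\dots,n.\tag{31}
$$

Let $\bar\varrho_m$ be the zero-mode density integrated over time, for any $s$ in the $m$-th interval. By Eq. (5), the time average of $\mathrm{Tr}f(s,s)$ is superharmonic, with Laplacian $-2\pi\bar\varrho_m$. By Eq. (30) it vanishes at infinity, so it is the Newton potential of this source. Therefore

$$
\mathcal V_m-\mathcal V_{m-1}=\frac12\int\frac{\bar\varrho_m(\vec y)-\bar\varrho_{m-1}(\vec y)}{|\vec x-\vec y|}\,d^3y+O(e^{-\delta r})\tag{32}
$$

for some $\delta>0$. Each abelian component of the Higgs field is thus the Coulomb potential of the difference of two adjacent zero-mode densities. This holds for all $n$ and $k$, however strongly the constituents overlap.

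## 6 Discussions

The product formula for charge 1 calorons extends to every charge. The two exponentials of each constituent become the $2k$ values of a function on its spectral curve, and the impurities enter through the zeros and poles of that function. The gauge field and its Hermitian metric come from the same interpolation problem.

We have solved the matching conditions only for $n=k=2$. In general the spectral data cannot be chosen freely. The periods of $\Omega_m$ must lie in $2\pi i\mathbb Z$, and there are vanishing and positivity conditions as well [11,12]. Our formulas give the fields of any generic caloron from its spectral data, but they do not solve these transcendental constraints. Calorons with net magnetic charge, whose Nahm data change rank at the impurities, are also not treated here.

## Appendix A

We prove Eqs. (30) and (31). A quantity is called *small* if it is $O(e^{-\delta r})$ for every $\delta$ in the stated range. Powers of $r$ do not affect smallness. We take $0\le t\le\beta$.

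Let $C_0$ bound $\|\vec n\cdot\vec T(s)\|$ for all unit vectors $\vec n$ and all $s$. Choose axes in which $x_1=1+2C_0$, $x_2=0$ and $x_3>0$. Then $\|R_-^{-1}\|\le1$, and $\Gamma$ can be taken to be the unit circle. On $\Gamma$,

$$
Y=-2r\zeta+O(1),\qquad B=r+O(1),\qquad \tilde B\equiv B+Y/\zeta=R_+/\zeta-R_3=-r+O(1).
$$

Put $U=Y^{-1}h$. Between impurities, Eqs. (7) and (10) give

$$
\dot U=BU-\chi_1=\tilde BU-\chi_2/\zeta .
$$

Split $U=U_<+U_\ge$ into its negative and non-negative Fourier modes on $\Gamma$. Since $B$ is a polynomial in $\zeta$ and $\tilde B$ is a polynomial in $1/\zeta$, the two parts decouple:

$$
\dot U_<=(BU_<)_<,\qquad \dot U_\ge=(\tilde BU_\ge)_\ge .\tag{33}
$$

On an interval $[s',s'']$ free of sources, it follows in the norm of $L^2(\Gamma)$ that

$$
\|U_<(s')\|\le Ce^{-r(s''-s')}\|U_<(s'')\|,\qquad \|U_\ge(s'')\|\le Ce^{-r(s''-s')}\|U_\ge(s')\|.\tag{34}
$$

So if $\chi$ is bounded by a power of $r$, then $U_<$ is small at the left end and $U_\ge$ is small at the right end.

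For Eq. (30), take $f=f(\cdot\,,s)e$ with $|e|=1$, and $h=\dot f+Bf$. Since $S_m\ge0$, the quadratic form of $H$ dominates $\|\dot f\|^2+(r-C)^2\|f\|^2$. So $f$ is bounded, and the differential equation bounds $\dot f$ by a power of $r$. By Eq. (34), $U_<(s+)$ and $U_\ge(s-)$ are small.

The jump of $U$ at $s$ is $-Y^{-1}e$. Hence $U_<(s-)=(Y^{-1}e)_<$ up to a small term. Let $U_j$ be the Fourier coefficients at $s-$. The coefficient of $\zeta$ in $YU=h$ reads

$$
R_+U_1-2R_3U_0-R_-U_{-1}=R_-f .
$$

So $f+U_{-1}$ is small, and $f(s,s)=-\frac1{2\pi i}\oint_\Gamma Y^{-1}d\zeta$ up to a small term. Taking the trace gives Eq. (30).

For Eq. (31), take $V\in E_x$ of unit norm. Eq. (4) gives $\sup|\chi|\le Cr^{1/2}$. By Eq. (11),

$$
p_m/P_m=w_mU(s_m+)+\lambda_m,\qquad p_m/P_{m-1}=w_mU(s_m-)+\lambda_m .
$$

By Eq. (34), the first function has small negative modes and the second has small positive modes.

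The function $\theta=\log(P_m/P_{m-1})$ is analytic and $O(1/r)$ in a fixed annulus around $\Gamma$. Split it as $\theta_<+\theta_0+\theta_>$, and put

$$
\Pi_m=P_m\,e^{-\theta_>-\theta_0/2}=P_{m-1}\,e^{\theta_<+\theta_0/2}.\tag{35}
$$

The first form shows that $p_m/\Pi_m$ has small negative modes. The second shows that it has small positive modes. Thus it equals its mean $c_m(V)$ up to a small term.

By Eq. (9), $\theta(\zeta)=\overline{\theta(\zeta^*)}$, and so $\tilde\Pi_m\Pi_m=P_{m-1}P_m$. Averaging Eq. (21) over $\Gamma$ now shows that $\|V\|^2-\sum|c_m|^2$ is small. The $c_m$ are therefore coordinates on $E_x$, and they are unitary up to a small error.

Extend $V$ to a local section with $\nabla_\mu V=0$ at the given point, keeping the axes fixed. There $\partial_\mu V=-\Delta H^{-1}(\partial_\mu\Delta^\dagger)V$ has bounded norm. The derivative of Eq. (4) then bounds $\sup|\partial_\mu\chi|$ by a power of $r$. Differentiating Eq. (33) and using variation of constants shows that $\partial_\mu U_<$ and $\partial_\mu U_\ge$ are small at the same ends as before. Hence $\partial_\mu(p_m/\Pi_m-c_m)$ is small.

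By Eq. (23), $\mathcal L_jp_m=0$ at the given point. So $\mathcal L_jc_m+c_m\mathcal L_j\log\Pi_m$ is small. Recall that $\mathcal L_j$ annihilates $P_m$ and $P_{m-1}$. For $j=1$, use the first form in Eq. (35) and take the constant mode. For $j=2$, use the second form and take the coefficient of $\zeta$. Up to small terms this gives

$$
(\partial_3-i\partial_0)c_m=\tfrac12(\partial_3\theta_0)\,c_m,\qquad (\partial_3+i\partial_0)c_m=-\tfrac12(\partial_3\theta_0)\,c_m .
$$

Since $\partial_3x(\zeta)=-2\zeta$, Eq. (29) gives $\partial_3\theta_0=2(\mathcal V_m-\mathcal V_{m-1})$. Subtracting the two equations, we find that parallel transport in time obeys

$$
\partial_0c_m=i(\mathcal V_m-\mathcal V_{m-1})\,c_m
$$

up to a small term. The identification of the fibres at $t=\beta$ and $t=0$ multiplies $c_m$ by $e^{i\beta s_m}$. In the coordinates $c_m$, the Polyakov loop thus differs by a small term from the diagonal matrix with entries $\exp i\beta(s_m+\mathcal V_m-\mathcal V_{m-1})$. These entries stay separated as $r\to\infty$, so Eq. (31) follows.
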